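\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\UU}{\mathbb{U}_0}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Cov}{Cov}

\title{Pathwise Optimal Decisions under Partial Information:\\
An Exact Criterion and Sharp Mixing Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

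\begin{document}
\maketitle

\begin{abstract}
A strategy for sequential decisions in a partially observed ergodic system is
pathwise optimal if its time-average loss is almost surely asymptotically no
larger than that of any competitor. Van Handel proved that such strategies
exist under a uniform conditional $K$-property. We give a necessary and
sufficient condition, valid for all observations and all dominated losses. We
also determine how much mixing is needed. For finitely many decisions,
conditional covariances bounded by a decreasing function $\rho$ guarantee
pathwise optimality if and only if $\sum_k\rho(k)/(k\log k)<\infty$. The same
threshold governs the individual ergodic theorem along sequences of positive
lower density. For losses of unrestricted complexity the threshold is
$\sum_k\rho(k)/k<\infty$. Finally, we prove van Handel's conjecture on generic
transformations, and show that the mean-optimal strategy need not be pathwise
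optimal under the hypotheses of his theorem.
\end{abstract}

\section{Introduction}

Let $(X_k,Y_k)_{k\in\mathbb Z}$ be a stationary ergodic process of which only
$Y$ can be seen. At time $k$ we take a decision $u_k$ based on
$Y_0,\ldots,Y_k$ and pay $l(u_k,X_k)$. The expected time-average loss is
minimized by the \emph{mean-optimal} strategy, which always takes the decision
with the smallest conditional expected loss. But only one sample path is ever
realized. Is there a strategy that, in the long run, does almost surely at least
as well as any given competitor? Such a strategy is called \emph{pathwise
optimal}.

With full information the answer is yes, by a theorem of Algoet \cite{Alg}.
With partial information it can be no, as Weissman and Merhav \cite{WM}
observed. If $X$ alternates between $0$ and $1$ and nothing is observed, a
competitor can guess the phase, and with probability $1/2$ predict perfectly
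forever. Sufficient conditions were found in \cite{WM} for binary $X$ and by
Nobel \cite{Nob} for additive noise.

The most general result known to us is that of van Handel
\cite[Theorem 2.6]{vH}. It gives a pathwise optimal strategy when the system has
a conditional $K$-property that holds uniformly over the decisions. The same
paper notes that polynomial decay of conditional covariances is also enough. It
leaves three problems open: to find necessary and sufficient conditions; to
prove that no pathwise optimal strategy exists for a generic transformation; and
to decide whether, under the hypotheses of its main theorem, the mean-optimal
strategy is itself pathwise optimal. We settle all three, and we find the
optimal rate of mixing.

\subsection{Some representative results}

A competitor can make a fresh guess about the hidden state on every dyadic time
scale. It therefore has about $\log N$ guesses up to time $N$, and can exploit
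events of probability about $1/\log N$. Theorem \ref{thm:main} shows that this
is the only obstruction. Roughly, a pathwise optimal strategy exists exactly
when $\log_2\log N$ bits of side information are of no value in the \emph{mean}
problem with horizon $N$.

This might suggest that covariances must decay like $1/\log k$. For arbitrary
losses that is correct (section \ref{sec:arb}). For simple losses a far slower
rate is enough. The result is easiest to state for \emph{blind} decisions, where
nothing is observed. Here $(\Omega,\mathcal B,\Pp,T)$ is an invertible ergodic
system, and the decision $u$ costs $\ell_k(u)=\ell_0(u)\circ T^k$ at time $k$.

\begin{theorem}\label{thm:intro}
Let $\rho(k)>0$ decrease to zero. The following are equivalent.
\begin{enumerate}
\item $\displaystyle\sum_{k\ge2}\frac{\rho(k)}{k\log k}<\infty$.
\item In every ergodic system, a pathwise optimal blind strategy exists for
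every square-integrable loss with finitely many decisions such that
$|\Cov(\ell_0(u),\ell_k(u))|\le\rho(k)$ for all $u$ and $k\ge1$.
\item In every ergodic system, if $g\in L^2$ and
$|\Cov(g,g\circ T^k)|\le\rho(k)$ for $k\ge1$, then
$\frac1N\sum_{i=1}^Ng\circ T^{n_i}\to\E[g]$ a.s.\ for every increasing sequence
$(n_i)$ of positive lower density.
\end{enumerate}
\end{theorem}

Thus the rate $(\log\log k)^{-1-\delta}$ suffices and the rate
$(\log\log k)^{-1}$ does not. The positive half holds with arbitrary
observations (Theorem \ref{thm:rate}), and the counterexamples are mixing
(Theorem \ref{thm:sharp}).

\subsection{Organization of this paper}

Section \ref{sec:main} states the main results. Section \ref{sec:complex} treats
losses of unrestricted complexity and compares our conditions with earlier ones.
The main results are proved in section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

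\subsection{Basic setup and notation}

We use the framework of \cite{vH}. Let $T$ be an invertible ergodic
measure-preserving transformation of $(\Omega,\mathcal B,\Pp)$, and let
$\Y\subseteq\mathcal B$ be the $\sigma$-field observed at time zero. Put
\[
\Y_{m,n}=\bigvee_{k=m}^nT^{-k}\Y,\qquad \F_n=\Y_{-\infty,n},\qquad
A_Nf=\frac1N\sum_{k=1}^Nf\circ T^k .
\]
Decisions lie in a measurable space $U$. A \emph{loss} is a measurable function
$\ell:U\times\Omega\to\mathbb R$ with $|\ell(u,\omega)|\le\Lambda(\omega)$ for
some $\Lambda\in L^1$. For a possibly random decision $v$ we write
$\ell_k(v)(\omega)=\ell(v(\omega),T^k\omega)$.

A \emph{strategy} is a sequence $\uu=(u_k)_{k\ge1}$ of decisions such that $u_k$
is $\Y_{0,k}$-measurable. Its time-average loss is
$L_N(\uu)=\frac1N\sum_{k=1}^N\ell_k(u_k)$. The strategy $\uu^\star$ is
\emph{pathwise optimal} if
\[
\liminf_{N\to\infty}\{L_N(\uu)-L_N(\uu^\star)\}\ge0\quad\text{a.s.\ for every strategy }\uu .
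\]
In the blind case $\Y$ is trivial and strategies are deterministic.

Let $\UU$ be the set of decisions that are $\Y_{-m,0}$-measurable for some
finite $m$, and put
\[
\ell^\star=\essinf_{v\in\UU}\E[\ell_0(v)|\F_0],\qquad L^\star=\E[\ell^\star].
\]
Since $u_k\circ T^{-k}\in\UU$, every strategy satisfies
$\E[\ell_k(u_k)|\F_k]\ge\ell^\star\circ T^k$, and so $\E[L_N(\uu)]\ge L^\star$.
We write $\tilde\uu$ for any \emph{mean-optimal} strategy, by which we mean that
$\E[\ell_k(\tilde u_k)|\Y_{0,k}]\le\E[\ell_k(v)|\Y_{0,k}]+1/k$ a.s.\ for every
$\Y_{0,k}$-measurable decision $v$. One always exists \cite[Lemma 2.5]{vH}.

We will use the Davenport--Erd\H os--LeVeque theorem \cite{DEL,Ly88}: for
uniformly bounded random variables $Z_k$,
\begin{equation}\label{eq:del}
\sum_{N\ge1}\frac1N\,\E\Big|\frac1N\sum_{k=1}^NZ_k\Big|^2<\infty
\quad\text{implies}\quad \frac1N\sum_{k=1}^NZ_k\to0\ \text{ a.s.}
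\end{equation}

\subsection{Pathwise optimality}

For a probability measure $\Q$ with bounded density relative to $\Pp$, let
\[
V_N(\Q)=\inf_{\uu}\E_\Q[L_N(\uu)]
\]
be the optimal mean loss under $\Q$. This is a concave function of $\Q$. For an
event $G$ and $h>0$, let $\mathscr P(G,h)$ be the set of probability measures
$\Q$ with $\Q[A]\le\Pp[A\cap G]/h$ for all events $A$. It contains
$\Pp[\,\cdot\,|A]$ whenever $A\subseteq G$ and $\Pp[A]\ge h$.

\begin{theorem}[Exact criterion]\label{thm:main}
Let $\Y$ and $\ell$ be arbitrary.
\begin{enumerate}
\item A pathwise optimal strategy exists if and only if, for every $\eps>0$,
there are an event $G$ with $\Pp[G]\ge1-\eps$ and a summable sequence $h_j>0$
such that, for all large $j$,
\begin{equation}\label{eq:affine}
V_{2^j}\Big(\sum_i\pi_i\Q_i\Big)\le\sum_i\pi_iV_{2^j}(\Q_i)+\eps
\end{equation}
for every finite convex combination of measures $\Q_i\in\mathscr P(G,h_j)$.
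\item A pathwise optimal strategy with $L_N(\uu^\star)\to L^\star$ a.s.\ exists
if and only if the same holds with \eqref{eq:affine} replaced by
\begin{equation}\label{eq:const}
V_{2^j}(\Q)\ge L^\star-\eps\quad\text{for all }\Q\in\mathscr P(G,h_j).
\end{equation}
\end{enumerate}
\end{theorem}

The difference $V_N(\sum\pi_i\Q_i)-\sum\pi_iV_N(\Q_i)$ is the value of being
told the index $i$ in advance. Both conditions involve only finite-horizon mean
problems. The event $G$ serves to discard the paths on which the ordinary
ergodic theorem converges slowly.

Part 2 characterizes precisely the conclusion of \cite[Theorem 2.6]{vH}. The two
parts differ, because the optimal loss need not converge.

\begin{example}[An optimal loss that does not converge]
Let all $X_k,Y_k$ be independent and uniform on $[0,1]$, and let
$\Y=\sigma\{Y_0\}$. Put $N_j=2^{2^j}$ and
\[
B_j=\{X_i<1/(jN_j)\text{ for some }-2N_j<i\le0\},
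\]
so that $\Pp[B_j]\le2/j$. On $U=\mathbb N\times[0,1]$, let
$\ell_0(j,y)=2/j-\one_{B_j}$ if $y=Y_{-N_j}$, and $\ell_0(j,y)=3$ otherwise.
Then $L^\star=0$. Define $u_k^\star=(j,Y_{k-N_j})$ for $N_j\le k<N_{j+1}$.

At such a time, a competitor almost surely either plays $u_k^\star$, or pays
$3$, or plays $(i,Y_{k-N_i})$ with $i<j$. Set
$Z_k=\Pp[B_i]-\one_{B_i}\circ T^k$ in the last case and $Z_k=0$ otherwise. Then
$\ell_k(u_k)-\ell_k(u_k^\star)\ge Z_k-2/j$. Given $Y$, the variable $Z_k$ is
centered and depends only on the $X_m$ with $k-2\sqrt k<m\le k$. So
\eqref{eq:del} applies, and $\uu^\star$ is pathwise optimal.

The events $\{X_i<1/(jN_j)\text{ for some }N_j/2<i\le N_j\}$ are independent and
have probability at least $1/(4j)$, so infinitely many occur. On the $j$th one,
$\ell_k(u_k^\star)=2/j-1$ for $N_j\le k\le2N_j$. Hence
$\liminf_NL_N(\uu^\star)\le-1/2<L^\star$ a.s.
\end{example}

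\subsection{Mixing rates}

Theorem \ref{thm:main} involves the system and the loss together. We now give a
condition that can be checked from covariances alone.

\begin{definition}
A real or complex $g\in L^2$ is \emph{$\log\log$-mixing} if there are $\alpha>0$
and a nonincreasing $\rho\ge0$ with $\sum_{k\ge2}\rho(k)/(k\log k)<\infty$ such
that
\[
\sum_{k=1}^n\E\Big[\big(|\Cov(g,g\circ T^{-k}|\F_0)|-\rho(k)\big)_+\Big]=O(n^{1-\alpha}).
\]
We denote by $\mathcal M$ the closed linear span in $L^1$ of all such functions.
\end{definition}

The main case is $|\Cov(g,g\circ T^{-k}|\F_0)|\le\rho(k)$ a.s. The choice
$\rho=0$ covers polynomial decay in the mean.

We call $\ell$ \emph{equimeasurable} if, for every $\eps>0$, there are a
measurable map $\kappa:U\to U$ with finite range and a function $\Delta$ with
$\E[\Delta]\le\eps$ such that
\begin{equation}\label{eq:equi}
|\ell(u,\omega)-\ell(\kappa(u),\omega)|\le\Delta(\omega)\quad\text{for all }u,\omega .
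\end{equation}
This is the form in which the notion is used in \cite[section 3.1]{vH}. It holds
if $U$ is finite. By dominated convergence, it also holds if $U$ is a compact
metric space and $\ell$ is continuous in $u$.

\begin{theorem}\label{thm:rate}
Suppose that $\ell$ is equimeasurable and that $\ell_0(u)\in\mathcal M$ for
every $u\in U$. Then the mean-optimal strategy $\tilde\uu$ is pathwise optimal,
and $L_N(\tilde\uu)\to L^\star$ a.s.
\end{theorem}

The rate cannot be improved, even if it is imposed on a dense class of
functions.

\begin{theorem}\label{thm:sharp}
Let $\rho(k)>0$ decrease to zero, with $\sum_{k\ge2}\rho(k)/(k\log k)=\infty$.
There is a stationary $\{-1,1\}$-valued process $X$ with the following
properties.
\begin{enumerate}
\item $\E[X_0]=0$ and $|\E[X_0X_k]|\le\rho(k)$ for all $k\ge1$.
\item $\Cov(f,f'\circ T^k)=O(\rho(k))$ for all functions $f,f'$ of finitely many
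coordinates, where $T$ is the shift. In particular, $T$ is mixing.
\item For $U=\{0,1\}$ and $\ell_0(u)=u(X_0+\frac12)$, no blind strategy is
pathwise optimal.
\end{enumerate}
\end{theorem}

\subsection{Generic transformations}

Let $\Omega=[0,1)$ with Lebesgue measure, and give the group of invertible
measure-preserving transformations its weak topology. Consider blind decisions
with $U=\{0,1\}$ and $\ell_0(u)=-u(\one_{[0,1/2]}-\frac12)$. Using a theorem of
Conze \cite{Con}, van Handel showed that for generic $T$ a particular
mean-optimal strategy is not pathwise optimal. He conjectured that no strategy
is \cite[section 2.3]{vH}. We prove this, and treat all losses at once.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ set of ergodic transformations $T$ with the
following property. For every loss $\ell$, a pathwise optimal blind strategy
exists if and only if
\[
\inf_{u\in U}\E[\ell_0(u)]=\E\Big[\essinf_{u\in U}\ell_0(u)\Big].
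\]
\end{theorem}

So, generically, pathwise optimality occurs only when knowing the state would be
useless. For the loss above, the two sides are $0$ and $-1/4$.

\section{Complexity and conditional mixing}\label{sec:complex}

\subsection{Arbitrary losses}\label{sec:arb}

Without equimeasurability a faster rate is needed. The positive statement is a
simple consequence of \eqref{eq:del}.

\begin{proposition}\label{prop:arb}
Suppose that for every $\eps>0$ there are $\phi\in L^1$ with
$\E[\phi]\ge L^\star-\eps$ and uniformly bounded real random variables $f(v)$,
$v\in\UU$, such that $\ell_0(v)\ge\phi+f(v)$ a.s.\ and
\[
\sum_{k\ge1}\frac{\gamma(k)}k<\infty,\qquad
\gamma(k):=\sup_{v,v'\in\UU}\big|\E[f(v)\,\{f(v')\circ T^{-k}\}]\big| .
\]
Then there is a pathwise optimal strategy with $L_N(\uu^\star)\to L^\star$ a.s.
\end{proposition}

\begin{proof}
Given $\uu$, let $Z_k=f(u_k\circ T^{-k})\circ T^k$. Then
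$\E|\frac1N\sum_{k\le N}Z_k|^2\le C/N+\frac2N\sum_{k<N}\gamma(k)$, so
\eqref{eq:del} applies. Hence $\liminf_NL_N(\uu)\ge\E[\phi]$ a.s. Let
$\eps\downarrow0$ and use Lemma \ref{lem:attain} below.
\end{proof}

\begin{example}[The rate is sharp, even for Bernoulli shifts]
Let $\rho\le1/4$ be positive and nonincreasing, with $\sum\rho(k)/k=\infty$. Let
$\xi_{j,k}$ ($j\ge1$, $k\in\mathbb Z$) be independent Bernoulli variables with
mean $2^{-j-1}\rho(2^{j+1})$, and let $T$ shift the index $k$. Put
$B_j=\{\xi_{j,k}=1\text{ for some }-2^{j+1}<k\le0\}$. Consider blind decisions
with $\ell_0(0)=0$ and $\ell_0(j)=\frac12-\one_{B_j}$ for $j\ge1$.

We have $\Pp[B_j]\le\rho(2^{j+1})$. So the choice $\phi=0=L^\star$ and
$f(j)=\ell_0(j)-\E[\ell_0(j)]$ gives $\gamma\le\rho$. On the other hand, the
events $\{\xi_{j,k}=1\text{ for some }-2^j<k\le0\}$ are independent and have
probability at least $\rho(2^{j+1})/4$, so infinitely many occur. On the $j$th
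one, the constant strategy $j$ has $L_{2^j}=-1/2$. By Lemma \ref{lem:abstain}
below, no strategy is pathwise optimal.
\end{example}

\subsection{The conditions of van Handel, Weissman, Merhav, and Conze}

Let $\mathcal X\subseteq T^{-1}\mathcal X$ be a $\sigma$-field, and put
$\G^n=\F_0\vee T^n\mathcal X$ and $\G^\infty=\bigcap_n\G^n$. The hypotheses of
\cite[Theorem 2.6]{vH} are that, as $n\to\infty$,
\[
\E[\ell_0(v)|\G^{-n}]\to\ell_0(v),\qquad
\E[\ell_0(v)|\G^n]\to\E[\ell_0(v)|\G^\infty],
\]
with the essential suprema of the errors over $v\in\UU$ tending to zero in
$L^1$, and that $\E[\essinf_v\E[\ell_0(v)|\G^\infty]]=L^\star$.

For bounded $f$, let $D_nf=\E[f|\G^{-n}]-\E[f|\G^n]$. Then $\E[D_nf|\G^n]=0$,
while $(D_nf)\circ T^{-k}$ is $\G^n$-measurable for $k\ge2n$. Take
$f(v)=D_n(\ell_0(v)\one_{\Lambda\le b})$ and
$\phi=\essinf_v\{\ell_0(v)-f(v)\}$ with $n$ and $b$ large. This shows that the
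hypotheses above imply those of Proposition \ref{prop:arb}, with $\gamma$
eventually zero.

Similarly, suppose that $T$ is a conditional $K$-automorphism relative to
$\F_0$, that is, $\mathcal X$ is generating and $\G^\infty=\F_0$. Then
$D_nf+\E[f|\F_0]\to f$ in $L^1$, so $\mathcal M=L^1$. Thus Theorem
\ref{thm:rate} extends \cite[Theorem 1.7]{vH} and its equimeasurable version.

Weissman and Merhav \cite{WM} consider bounded losses $l(u,X_1)$ with $X$
binary. As shown in \cite[section 3.4.2]{vH}, their hypothesis makes
$\E|\E[X_1|\F_0\vee\sigma\{X_{-k}\}]-\E[X_1|\F_0]|$ summable in $k$. So $X_1$ is
$\log\log$-mixing with $\rho=0$, and Theorem \ref{thm:rate} applies.

Conze \cite{Con} proved the individual ergodic theorem along all sequences of
positive lower density for systems with Lebesgue spectrum; see also \cite{BL}.
There $L^2$ is spanned by the constants and by functions whose shifts are
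orthogonal, so $\mathcal M=L^1$ in the blind setting. Proposition
\ref{prop:tower} below therefore contains his theorem.

Several related results concern different questions. Brokering Pinilla and
Krause \cite{BK} find essentially sharp conditions for one weight sequence to be
good for all systems, whereas we fix the system and allow all weights. Iterated
logarithms occur in Gaposhkin's strong law for unweighted averages of weakly
stationary sequences \cite{Gap}. The series in Theorem \ref{thm:intro} also
appears in the work of Lyons on non-normal numbers \cite{Ly86}.

\subsection{The mean-optimal strategy}

Theorem \ref{thm:rate} gives optimality of $\tilde\uu$ itself, while Proposition
\ref{prop:arb} does not. The following example shows that this difference is
real, which answers the question raised in \cite[section 2.2]{vH}.

\begin{example}
Let $Y_k$ be i.i.d.\ uniform on $[0,1]$ and let $\Y=\sigma\{Y_0\}$. Write
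$j(m)=\lfloor\log_2m\rfloor$ and $t_j=8^{j+1}$. On
$U=\{2,3,\ldots\}\times[0,1]$, define
\[
\ell_0(m,y)=\frac1{\log_2m}+\one\{Y_{-m-t_{j(m)}}<1/j(m)\}\quad\text{if }y=Y_{-m},
\]
and $\ell_0(m,y)=3$ otherwise. The loss is $\F_0$-measurable, so the hypotheses
of \cite[Theorem 2.6]{vH} hold with $\mathcal X=\F_0$. Also $L^\star=0$, so a
pathwise optimal strategy has loss tending to zero.

At time $k\ge2$, a decision avoids the cost $3$ only if it is $(m,Y_{k-m})$ with
$m\le k$. If $m+t_{j(m)}>k$, its conditional expected loss is
$1/\log_2m+1/j(m)$, which is strictly decreasing in $m$. Otherwise
$j(k)\ge3(j(m)+1)$, and its loss exceeds $1/(j(m)+1)>2/j(k)$. Thus
$\tilde u_k=(k,Y_0)$ is the unique minimizer of the conditional expected loss.

But $\ell_k(\tilde u_k)\ge\one\{Y_{-t_j}<1/j\}$ for $2^j\le k<2^{j+1}$.
Infinitely many of these independent events occur, so
$\limsup_NL_N(\tilde\uu)\ge1/2$ a.s. Hence $\tilde\uu$ is not pathwise optimal.
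\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We first show that $L^\star$ is always attained. The construction is a variant
of the one in \cite[section 4.1]{vH} and needs no assumptions.

\begin{lemma}\label{lem:attain}
There is a strategy $\uu^\circ$ with $L_N(\uu^\circ)\to L^\star$ a.s.
\end{lemma}

\begin{proof}
Write $\ell^\star=\inf_i\E[\ell_0(v_i)|\F_0]$ for a sequence $v_i\in\UU$. For
large $m$, choosing the $v_i$ with $i\le r$ that minimizes
$\E[\ell_0(v_i)|\Y_{-m,0}]$ defines an element of $\UU$. Its mean loss tends to
$L^\star$ as $m\to\infty$ and then $r\to\infty$. So there are $w_n\in\UU$ such
that $f_n=\ell_0(w_n)$ satisfies $\E[f_n]\to L^\star$.

Choose $t_n\ge2t_{n-1}$ so large that $w_n$ is $\Y_{-t_n,0}$-measurable and
\[
\Pp\Big[\sup_{N\ge t_n}|A_Nf_n-\E[f_n]|>1/n\Big]\le2^{-n}.
\]
Put $u_k^\circ=w_n\circ T^k$ for $t_n<k\le t_{n+1}$. Almost surely, for all
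large $n$ and $t_n<N\le t_{n+1}$, we have
$|\sum_{t_n<k\le N}(\ell_k(u_k^\circ)-\E[f_n])|\le2N/n$. As $t_n$ grows
geometrically, summing over the blocks gives the claim.
\end{proof}

Call a sequence of strategies $(\vv^j)$ \emph{unbeaten} if, for every sequence
of strategies $(\uu^j)$,
\[
\limsup_{j\to\infty}\{L_{2^j}(\vv^j)-L_{2^j}(\uu^j)\}\le0\quad\text{a.s.}
\]

\begin{lemma}\label{lem:dyadic}
If $\uu^\star$ is pathwise optimal, the constant sequence $\vv^j=\uu^\star$ is
unbeaten. Conversely, if $(\vv^j)$ is unbeaten, the strategy $\uu^\star$ that
follows $\vv^j$ on $(2^{j-1},2^j]$ is pathwise optimal.
\end{lemma}

\begin{proof}
Fix $r$ and a residue class modulo $r$. Let $\uu$ follow $\uu^j$ on
$(2^{j-r},2^j]$ for each $j\ge r$ in that class. For these $j$,
\[
|L_{2^j}(\uu)-L_{2^j}(\uu^j)|\le2^{1-r}A_{2^{j-r}}\Lambda .
\]
Comparing $\uu^\star$ with these $r$ strategies gives
$\limsup_j\{L_{2^j}(\uu^\star)-L_{2^j}(\uu^j)\}\le2^{1-r}\E[\Lambda]$ a.s. Now
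let $r\to\infty$.

For the converse, fix $\uu$ and put
$d_j(x)=\sum_{2^{j-1}<k\le x}\{\ell_k(u_k^\star)-\ell_k(u_k)\}$. For rational
$t\in(\frac12,1]$, let $\uu^j$ follow $\uu$ on $(2^{j-1},t2^j]$ and $\vv^j$
elsewhere. This gives $\limsup_j2^{-j}d_j(t2^j)\le0$ a.s. By the ergodic
theorem,
\[
2^{-j}\sum_{t2^j<k\le t'2^j}\Lambda\circ T^k\to(t'-t)\E[\Lambda]\quad\text{a.s.}
\]
for $t<t'$. Interpolating along a fine grid of values of $t$, we obtain
$\max_{N\le2^j}d_j(N)_+=o(2^j)$ a.s. Summing over $j$ completes the proof.
\end{proof}

The next lemma is a converse to the Borel--Cantelli lemma that holds uniformly
over families of events.

\begin{lemma}\label{lem:bc}
Let $\mathscr A_j$ be nonempty families of events such that
$\Pp[\limsup_jB_j]=0$ for every choice of $B_j\in\mathscr A_j$. For every
$\eps>0$ there is an event $G$ with $\Pp[G]\ge1-\eps$ and
$\sum_j\sup_{B\in\mathscr A_j}\Pp[B\cap G]<\infty$.
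\end{lemma}

\begin{proof}
There is an $n$ such that $\Pp[\bigcup_{j\ge n}B_j]\le\eps$ for every choice.
Otherwise we could find choices on infinitely many disjoint finite ranges of
$j$, each with a union of probability greater than $\eps$. Combining them would
give $\Pp[\limsup_jB_j]\ge\eps$.

Now choose $B_n,B_{n+1},\ldots$ greedily, so that
\[
\Pp\Big[B_j\setminus\bigcup_{n\le i<j}B_i\Big]\ge
\frac12\sup_{B\in\mathscr A_j}\Pp\Big[B\setminus\bigcup_{n\le i<j}B_i\Big].
\]
Let $G$ be the complement of their union. Then $\Pp[G]\ge1-\eps$ and
$\sum_{j\ge n}\sup_{B\in\mathscr A_j}\Pp[B\cap G]\le2\eps$.
\end{proof}

\paragraph{Necessity.}
Let $\uu^\star$ be pathwise optimal and let $\eps>0$. By Lemmas
\ref{lem:dyadic} and \ref{lem:bc}, there are an event $G$ with
$\Pp[G]\ge1-\eps$ and a summable sequence $p_j$ such that
\begin{equation}\label{eq:pj}
\Pp[G\cap\{L_{2^j}(\uu^\star)>L_{2^j}(\uu)+\eps\}]\le p_j\quad\text{for every strategy }\uu .
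\end{equation}
Remove from $G$ a set of probability at most $\eps$ so that
$\sup_NA_N\Lambda\le C$ on $G$ for a constant $C$. For part 2, use Egorov's
theorem to arrange also that $L_N(\uu^\star)\to L^\star$ uniformly on $G$.

Put $h_j=2Cp_j/\eps+2^{-j}$. For $\Q\in\mathscr P(G,h_j)$ and any $\uu$,
\[
\E_\Q[L_{2^j}(\uu^\star)-L_{2^j}(\uu)]\le\eps+2Cp_j/h_j\le2\eps .
\]
Thus $V_{2^j}(\Q)\le\E_\Q[L_{2^j}(\uu^\star)]\le V_{2^j}(\Q)+2\eps$ on the
convex set $\mathscr P(G,h_j)$. The middle term is affine in $\Q$, and in part 2
it converges uniformly to $L^\star$. This yields \eqref{eq:affine} and
\eqref{eq:const}, respectively, with $3\eps$ in place of $\eps$.

\paragraph{Sufficiency in part 2.}
Given $(\uu^j)$, let $B_j=G\cap\{L_{2^j}(\uu^j)<L^\star-\eps\}$. For large $j$
we have $\Pp[B_j]<h_j$, since otherwise $\Pp[\,\cdot\,|B_j]$ would violate
\eqref{eq:const}. By Borel--Cantelli, and as $\eps$ is arbitrary,
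$\liminf_jL_{2^j}(\uu^j)\ge L^\star$ a.s. So the constant sequence $\uu^\circ$
is unbeaten, and $\uu^\circ$ is pathwise optimal by Lemma \ref{lem:dyadic}.

\paragraph{Sufficiency in part 1.}
Fix $\eps$, $G$ and $(h_j)$ as in the hypothesis. The hypothesis persists if
$h_j$ is increased or $G$ is decreased. We may therefore assume that
$h_j\ge j^{-2}$, that $\Pp[G]\ge1-2\eps$, and that for some $b$ we have
$A_N(\Lambda\one_{\Lambda>b})\le\eps$ on $G$ for all large $N$.

Let $N=2^j$ be large, and let $\mathcal C$ be the closed convex hull in $L^1$ of
the variables $L_N(\uu)$. It is dominated by $A_N\Lambda$, hence weakly compact.
For $\Q_1,\ldots,\Q_r\in\mathscr P(G,h_j)$, the minimax theorem gives
\[
\min_{f\in\mathcal C}\max_i\{\E_{\Q_i}[f]-V_N(\Q_i)\}
=\max_\pi\Big\{V_N\Big(\sum_i\pi_i\Q_i\Big)-\sum_i\pi_iV_N(\Q_i)\Big\}\le\eps .
\]
By compactness, a single $f\in\mathcal C$ satisfies $\E_\Q[f]\le V_N(\Q)+\eps$
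for all $\Q\in\mathscr P(G,h_j)$. Approximate $f$ in $L^1$ to within $\eps h_j$
by a finite convex combination $f'=\sum_i\lambda_iL_N(\mathbf w^i)$. Then
$\E_\Q[f']\le V_N(\Q)+2\eps$ for all these $\Q$.

To replace this mixture by one strategy, draw $I_1,\ldots,I_N$ independently
with law $\lambda$, and put $v_k=w_k^{I_k}$. Let $Z$ be the difference
$L_N(\vv)-f'$ computed with the truncated loss $\ell\one_{\Lambda\le b}$. For
fixed $\omega$, it is an average of $N$ independent centered terms of variance
at most $b^2$. So we can fix a realization of $I$ for which
$\E|Z|\le b/\sqrt N$. On $G$ we have $L_N(\vv)\le f'+|Z|+2\eps$. For large $j$
it follows that
\[
\E_\Q[L_N(\vv)]\le V_N(\Q)+4\eps+bj^22^{-j/2}\le V_N(\Q)+5\eps
\quad\text{for all }\Q\in\mathscr P(G,h_j).
\]
Conditioning as in part 2, we conclude that
\begin{equation}\label{eq:v}
\Pp[G\cap\{L_{2^j}(\vv)>L_{2^j}(\uu)+5\eps\}]<h_j\quad\text{for every strategy }\uu .
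\end{equation}

Do this for each $\eps=2^{-m}$, obtaining $G_m$, $h_j^m$ and $\vv^{j,m}$. Choose
a strictly increasing sequence $J_m$ such that \eqref{eq:v} holds for $j\ge J_m$
and $\sum_{j\ge J_m}h_j^m\le2^{-m}$. Put $\vv^j=\vv^{j,m}$ for
$J_m\le j<J_{m+1}$. For any $(\uu^j)$, the probability that
$L_{2^j}(\vv^j)>L_{2^j}(\uu^j)+5\cdot2^{-m}$ for some $j$ in this range is at
most $3\cdot2^{-m}$. Hence $(\vv^j)$ is unbeaten, and Lemma \ref{lem:dyadic}
completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

A \emph{selection} is a sequence $a=(a_k)$ such that $a_k$ is $\{0,1\}$-valued
and $\F_k$-measurable. The main step is the following version of the ergodic
tower property of \cite{vH}.

\begin{proposition}\label{prop:tower}
For every $f\in\mathcal M$ and every selection $a$,
\[
\frac1N\sum_{k=1}^Na_k\,(f-\E[f|\F_0])\circ T^k\to0\quad\text{a.s.}
\]
\end{proposition}

For any $f\in L^1$, the upper limit of the modulus of these averages is at most
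$2\|f\|_1$ by the ergodic theorem. It therefore suffices to treat a
$\log\log$-mixing function $g$. Subtracting $\E[g|\F_0]$ does not change the
conditional covariances, so we assume $\E[g|\F_0]=0$. We may also assume
$\alpha\le1/2$. Writing $g_k=g\circ T^k$, we have
\begin{equation}\label{eq:cov}
|\E[g_m\overline{g_k}|\F_k]|\le\rho(k-m)+\xi_{k-m}\circ T^k\quad\text{for }m<k,
\end{equation}
where $\xi_i\ge0$ and $\sum_{i\le n}\E[\xi_i]=O(n^{1-\alpha})$. Below, $C$
denotes constants depending only on $g$, $\rho$ and $\alpha$, and
\[
\eta_n=\rho(\lceil n^{1/4}\rceil)+n^{-\alpha/2}.
\]

Averages with weights $a_k$ have second moment of order $\eta_n$. The next lemma
gains a factor $\log n$, after subtracting a term that does not depend on $a$.
Its proof is an energy increment argument in the style of Frieze and Kannan
\cite{FK}. It is combined with the observation of Blum and Hanson \cite{BH} that
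mixing controls averages over arbitrary large sets of times.

\begin{lemma}\label{lem:reg}
For all large $n$ there is a random variable $R\ge0$ with $\E[R^2]\le C\eta_n$
such that, for every selection $a$,
\[
\E\Big[\Big(\Big|\frac1n\sum_{k=1}^na_kg_k\Big|-R\Big)_+^2\Big]\le\frac{C\eta_n}{\log n}.
\]
\end{lemma}

\begin{proof}
Let $K=\lfloor\frac\alpha2\log_2n\rfloor$ and $s=\lceil n^{1-\alpha/2}\rceil$.
Let $S$ be the disjoint union of $\{1,\ldots,n\}$ and $\{0,1\}^K$. Give each
integer mass $1/n$ and each of the auxiliary points $d\in\{0,1\}^K$ mass $s/n$.
The total mass is at most $3$. Norms and inner products below are in $L^2(S)$.

Define the random element $\Gamma\in L^2(S)$ by $\Gamma(k)=g_k$ and
$\Gamma(d)=0$. For a selection $a$ and $1\le i\le K$, define $a[i]$ by
$a[i](k)=a_k$ and $a[i](d)=d_i$. Then
$\langle\Gamma,a[i]\rangle=\frac1n\sum_ka_kg_k$.

We choose selections $a^1,\ldots,a^K$ in turn. Let $\Pi_i$ be the orthogonal
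projection onto the functions that are constant on the atoms of the random
partition of $S$ generated by $a^1[1],\ldots,a^i[i]$, with $\Pi_0$ projecting
onto the constants. Put
\[
\delta_i=\sup_a\E|\langle\Gamma-\Pi_{i-1}\Gamma,a[i]\rangle|^2,
\]
and choose $a^i$ to achieve at least half of this supremum. Since $a^i[i]$ lies
in the range of $\Pi_i$,
\[
\delta_i/2\le\E|\langle\Pi_i\Gamma-\Pi_{i-1}\Gamma,a^i[i]\rangle|^2
\le3\,\E\|\Pi_i\Gamma-\Pi_{i-1}\Gamma\|^2 .
\]
By orthogonality, $\sum_i\delta_i\le6\,\E\|\Pi_K\Gamma\|^2$.

Each atom of the final partition consists of one auxiliary point and a set
$B\subseteq\{1,\ldots,n\}$. Cut each $B$, from left to right, into groups of $s$
elements, the last group possibly being smaller. There are at most $(|B|+s)/s$
groups in $B$. Write $m\sim k$ if $m$ and $k$ belong to the same group. By
Cauchy--Schwarz,
\[
\|\Pi_K\Gamma\|^2=\frac1n\sum_B\frac{|\sum_{k\in B}g_k|^2}{|B|+s}
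\le\frac1{ns}\sum_{m\sim k}g_m\overline{g_k}.
\]
For $m<k$ the event $\{m\sim k\}$ belongs to $\F_k$, and each $k$ has fewer than
$s$ such partners $m$. By \eqref{eq:cov} and the monotonicity of $\rho$,
\[
\E\|\Pi_K\Gamma\|^2\le\frac{\E|g|^2}s+\frac2s\sum_{i<s}\rho(i)+\frac2s\sum_{i<n}\E[\xi_i]\le C\eta_n .
\]
In the last step we split the sum of $\rho(i)$ at $n^{1/4}$ and used
$s\ge n^{3/4}$.

Hence $\delta_i\le C\eta_n/K$ for some $i$. Take
$R=\sqrt3\,\|\Pi_{i-1}\Gamma\|$. Then $\E[R^2]\le C\eta_n$, and
$|\langle\Gamma,a[i]\rangle|\le R+|\langle\Gamma-\Pi_{i-1}\Gamma,a[i]\rangle|$
for every selection $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Let $S_N=\frac1N\sum_{k\le N}a_kg_k$. For $n$ and $R$ as in Lemma
\ref{lem:reg}, put
\[
W_b=\Big(\Big|\frac1n\sum_{k=bn+1}^{bn+n}a_kg_k\Big|-R\circ T^{bn}\Big)_+ .
\]
The sequence $(a_{bn+k}\circ T^{-bn})_k$ is again a selection, so
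$\E[W_b^2]\le C\eta_n/\log n$. With $I=\lceil3\log_2n\rceil$, we have
\[
\max_{1\le B\le n^3}|S_{Bn}|\le
\sup_{B\ge1}\frac1B\sum_{b=0}^{B-1}R\circ T^{bn}
+2\max_{0\le i\le I}\frac1{2^i}\sum_{b=0}^{2^i-1}W_b .
\]
The first term has second moment at most $4\E[R^2]$, by the maximal ergodic
inequality for $T^n$. The second term has second moment at most
$C(I+1)\eta_n/\log n$. Therefore
\[
\E\Big[\max_{1\le B\le n^3}|S_{Bn}|^2\Big]\le C\eta_n .
\]

Take $n=2^{2^m}$. By Cauchy condensation, applied twice, the convergence of
$\sum\rho(k)/(k\log k)$ means that $\eta_n$ is summable in $m$. So these maxima
tend to zero a.s. Every large $N$ lies in $[n^2,n^4]$ for one such $n$, and with
$B=\lfloor N/n\rfloor$ we have
\[
|S_N|\le|S_{Bn}|+\frac1N\sum_{N-\sqrt N<k\le N}|g_k| .
\]
The last term tends to zero a.s.\ by the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\uu$ be a strategy, and take $\kappa$ and $\Delta$ as in \eqref{eq:equi}.
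Apply Proposition \ref{prop:tower} to $f=\ell_0(u)$ and
$a_k=\one\{\kappa(u_k)=u\}$, for each $u$ in the range of $\kappa$. Replacing
$u_k$ by $\kappa(u_k)$ changes $\ell_k(u_k)-\E[\ell_k(u_k)|\F_k]$ by at most
$(\Delta+\E[\Delta|\F_0])\circ T^k$. As $\E[\Delta]$ is arbitrarily small,
\begin{equation}\label{eq:tower}
L_N(\uu)-\frac1N\sum_{k=1}^N\E[\ell_k(u_k)|\F_k]\to0\quad\text{a.s.}
\end{equation}
In particular, $\liminf_NL_N(\uu)\ge\lim_NA_N\ell^\star=L^\star$ a.s.

It remains to show that $L_N(\tilde\uu)\to L^\star$, for which we argue as in
\cite[section 4.2]{vH}. Put
\[
e_k=\E[\ell_0(\tilde u_k\circ T^{-k})|\F_0],\qquad
e_k'=\E[\ell_0(\tilde u_k\circ T^{-k})|\Y_{-k,0}].
\]
By \eqref{eq:equi} and martingale convergence,
$\limsup_k|e_k-e_k'|\le2\E[\Delta|\F_0]$ a.s. Hence $e_k-e_k'\to0$ a.s.
Mean-optimality and martingale convergence give
$\limsup_ke_k'\le\E[\ell_0(v)|\F_0]$ for every $v\in\UU$, so
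$\limsup_ke_k'\le\ell^\star$. As $e_k\ge\ell^\star$, it follows that
$e_k\to\ell^\star$ a.s. Also $|e_k|\le\E[\Lambda|\F_0]$.

Maker's theorem \cite[Corollary 10.8]{Kal} states that if $e_k\to e$ a.s.\ and
$\sup_k|e_k|\in L^1$, then $\frac1N\sum_{k\le N}e_k\circ T^k\to\E[e]$ a.s.
Together with \eqref{eq:tower}, this gives $L_N(\tilde\uu)\to L^\star$ a.s.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sharp} and \ref{thm:intro}}

The following test rules out pathwise optimal strategies.

\begin{lemma}\label{lem:abstain}
Consider blind decisions with a bounded loss such that $\ell_0(0)=0$ and
$\E[\ell_0(u)]\ge c>0$ for all $u\ne0$. If a pathwise optimal strategy exists,
then $\liminf_jL_{2^j}(\uu^j)\ge0$ a.s.\ for every sequence of strategies
$(\uu^j)$.
\end{lemma}

\begin{proof}
Comparison with the zero strategy and Fatou's lemma give
$\limsup_N\E[L_N(\uu^\star)]\le0$. So the set $\{k:u_k^\star\ne0\}$ has density
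zero, and $L_N(\uu^\star)\to0$. Now apply Lemma \ref{lem:dyadic}.
\end{proof}

Fix $\rho$ as in Theorem \ref{thm:sharp}, and let
$\mathbb T=\mathbb R/\mathbb Z$. A \emph{block factor} is a process
$X_k=F(\zeta_{k-r+1},\ldots,\zeta_k)$, where the $\zeta_k$ are i.i.d.\ uniform
on $\mathbb T$ and $F:\mathbb T^r\to\{-1,1\}$ is Borel. Allowing an i.i.d.\
source in any standard Borel space gives the same class of laws.

We will modify a block factor so that it can sometimes be guessed, while hardly
changing its correlations. Each candidate guess gets a time scale of its own. A
similar enumeration of candidates is used in \cite{BK}.

\begin{lemma}\label{lem:step}
Let $X$ be a block factor, and let $s\ge2$, $J\ge1$ and $\eta>0$. There are a
block factor $X'$, an integer $J'>J$, and deterministic sign sequences $a^j$ for
$J<j\le J'$, with the following properties.
\begin{enumerate}
\item $(X'_1,\ldots,X'_s)$ has the same law as $(X_1,\ldots,X_s)$.
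\item For all $k\ge1$ and $x,x'\in\{-1,1\}^s$, the probabilities of seeing $x$
on $[1,s]$ and $x'$ on $[k+1,k+s]$ under $X$ and under $X'$ differ by at most
$\eta\rho(k)$.
\item With probability at least $2^{-7}$, there is a $j\in(J,J']$ such that
$X'_k=a^j_k$ for at least $7/8$ of the times $k\in[1,2^j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $w=r+s-1$ and $D=2w$. Translation is continuous in
$L^1$, so there is an integer $q\ge2$ such that
\begin{equation}\label{eq:q}
2^r\,\mathrm{Leb}\{z\in\mathbb T^r:F(z+\delta)\ne F(z)\}\le\frac1{16}
\quad\text{whenever }\|\delta\|_\infty\le1/q .
\end{equation}
Let $M=Dq^D$, and choose $\beta>0$ so small that
\begin{equation}\label{eq:beta}
2\cdot4^s\sum_{k\ge2}\exp\Big(-\frac{\eta^2\log_2k}{4M\beta^2}\Big)<1 .
\end{equation}
For $t\ge1$ put $n_t=2^{Mt+2}$ and $p_t=\beta\rho(2n_t)/t$. Then $p_t\to0$, and
$\sum_tp_t=\infty$ by the assumption on $\rho$. We can therefore choose a finite
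interval $[t_0,t_1]$ of \emph{types} such that $M(t_0-1)\ge J$ and
\[
\frac1{16}\le\sum_{t=t_0}^{t_1}p_t\le\frac18 .
\]
Put $J'=Mt_1$. Each type $t$ has a deterministic frequency vector
$\theta^t\in\mathbb T^D$, to be chosen below. Coordinates of $\mathbb T^D$ are
indexed modulo $D$.

\emph{Construction.} Independently for each type $t$ and each $m\in\mathbb Z$,
start a \emph{run} $[m,m+n_t)$ with probability $p_t/n_t$. Give it an
independent uniform seed $z^{t,m}\in\mathbb T^D$. All of this is independent of
$\zeta$. Among the runs that contain a site $k$, take those of largest type, and
among these the one that starts last. We say that this run \emph{governs} $k$.
If it is the run $(t,m)$, set
\[
\zeta'_k=z^{t,m}_{k-m}+(k-m)\,\theta^t_{k-m}.
\]
If no run contains $k$, set $\zeta'_k=\zeta_k$. Let
$X'_k=F(\zeta'_{k-r+1},\ldots,\zeta'_k)$. Runs have bounded length, so $X'$ is a
block factor.

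Condition on the positions of the runs. Any $D$ consecutive sites use distinct
independent uniform variables, so $\zeta'$ is i.i.d.\ uniform on them. This
proves property 1, and property 2 for $k\le w$.

\emph{Property 2 for $k>w$.} Let $\Phi(\theta)$ be the probability in question
for $X'$. It is determined by the law of $\zeta'$ on the disjoint windows
$W=(1-r,s]$ and $W'=W+k$, each of length $w$. Choose the $\theta^t$
independently and uniformly at random, and again condition on the positions of
the runs.

At most one run of each type governs sites in both windows. Indeed, suppose that
$(t,m)$ and $(t,m')$ both do, with $m<m'$. Then $(t,m')$ starts before $W'$ and
ends after $(t,m)$. So it contains every site of $W'$ that $(t,m)$ contains, and
it has priority there, a contradiction.

Each seed coordinate is used at most once in each window. If $i\in W$ and
$i'\in W'$ use the same coordinate $c$ of the seed of a run of type $t$, then
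$\zeta'_{i'}-\zeta'_i=(i'-i)\theta^t_c$. By the previous paragraph, different
such pairs use different variables $\theta^t_c$. These differences are therefore
i.i.d.\ uniform. Given $\theta$, the values of $\zeta'$ on $W$ and at the
unpaired sites of $W'$ are i.i.d.\ uniform. Thus, after averaging over $\theta$,
the process $\zeta'$ is i.i.d.\ uniform on $W\cup W'$. In other words, the mean
$\bar\Phi$ of $\Phi(\theta)$ is the corresponding probability for $X$.

The conditional law of $\zeta'$ on $W\cup W'$ depends on $\theta^t$ only if a
run of type $t$ meets both windows. This forces $k<n_t+w\le2n_t$, and it has
probability at most $p_t$, because the run must contain the site $s$. Changing
$\theta^t$ thus changes $\Phi$ by at most $c_t=p_t\one\{k<2n_t\}$.

If all $c_t$ vanish, then $\Phi=\bar\Phi$. Otherwise let $\tau$ be the least
type with $k<2n_\tau$. Then $\log_2k\le4M\tau$, and
\[
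\sum_tc_t^2\le\beta^2\rho(k)^2\sum_{t\ge\tau}t^{-2}\le\frac{8M\beta^2\rho(k)^2}{\log_2k}.
\]
The bounded differences inequality \cite{McD} states that
$|\Phi-\bar\Phi|>\lambda$ has probability at most
$2\exp(-2\lambda^2/\sum_tc_t^2)$. Take $\lambda=\eta\rho(k)$ and sum over $k$,
$x$ and $x'$. By \eqref{eq:beta}, some $\theta$ satisfies property 2 for all of
them. Fix this $\theta$.

\emph{Property 3.} Let $H_t=(1-r,2^{Mt}]$, which has length at most $n_t/2$. Let
$E_t$ be the event that some run of type $t$ contains $H_t$, and that no other
run of type at least $t$ meets $H_t$. These events are disjoint, since $H_t$
increases with $t$. There are at least $n_t/2$ possible starting points for the
run, and the expected number of runs of type at least $t$ that meet $H_t$ is at
most $2\sum_{t'}p_{t'}\le1/4$. Hence $\Pp[E_t]\ge p_t/4$.

On $E_t$, let $m$ be the start of that run and put
$y=z^{t,m}-m\theta^t$. Then $y$ is uniform on $\mathbb T^D$ given the positions
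of the runs, and
\[
\zeta'_k=y_{k-m}+k\,\theta^t_{k-m}\quad\text{for }k\in H_t .
\]
Divide $E_t$ into $M$ cells according to $m$ modulo $D$ and the grid cube of
side $1/q$ that contains $y$. For a cell $B$, let $a^B_k$ be a most likely value
of $X'_k$ given $B$.

The probability that $X'_k\ne a^B_k$ given $B$ is at most the probability that
two conditionally independent copies of $X'_k$ disagree. For $1\le k\le2^{Mt}$,
the variable $X'_k$ is $F$ applied to a translate of $r$ distinct coordinates of
$y$. After averaging over the cubes, the two arguments $z,z'\in\mathbb T^r$ of
$F$ have joint density at most $q^r\one\{\|z-z'\|_\infty\le1/q\}$. So
\eqref{eq:q} gives
\[
\sum_B\Pp[B\cap\{X'_k\ne a^B_k\}]\le\Pp[E_t]/16\quad\text{for }1\le k\le2^{Mt}.
\]

Let $d_j(B)$ be the fraction of times $k\in[1,2^j]$ at which $X'_k\ne a^B_k$. By
averaging over all bijections from the $M$ cells to the $M$ integers in
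$(M(t-1),Mt]$, we find a bijection $B\mapsto j(B)$ with
\[
\sum_B\E[\one_B\,d_{j(B)}(B)]\le\Pp[E_t]/16 .
\]
Put $a^{j(B)}=a^B$, and define the remaining $a^j$ arbitrarily. By Markov's
inequality, the event in property 3 covers at least half the probability of
$E_t$. Its probability is therefore at least $\sum_tp_t/8\ge2^{-7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X^0$ consist of i.i.d.\ fair signs, and let $J_0=1$. For $n\ge1$, obtain
$X^n$ and $J_n$ by applying Lemma \ref{lem:step} to $X^{n-1}$ with
\[
J=J_{n-1},\qquad s=s_n:=2^{J_{n-1}},\qquad \eta=2^{-n}4^{-s_n}.
\]
The law of $s_n$ consecutive coordinates of $X^m$ is the same for all
$m\ge n-1$. So the processes converge in law to a stationary process $X$.

Let $f,f'$ be functions of the coordinates in $[1,s_n]$, bounded by one. At step
$m\ge n$ their means do not change, and $\Cov(f,f'\circ T^k)$ changes by at most
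$2^{-m}\rho(k)$. Under $X^{n-1}$ this covariance vanishes for large $k$. This
proves assertion 2. Taking $n=1$ and $f=f'=X_1$ proves assertion 1.

The process $X$ has the same law as $X^n$ on $[1,2^{J_n}]$. Hence, with
probability at least $2^{-7}$, there are infinitely many $j$ such that $X$
agrees with $a^j$ on at least $7/8$ of $[1,2^j]$. Let
$u^j_k=\one\{a^j_k=-1\}$. For such $j$,
\[
L_{2^j}(\uu^j)\le-\frac12\cdot\frac1{2^j}\sum_{k=1}^{2^j}\one\{X_k=-1\}+\frac32\cdot\frac18 .
\]
By the ergodic theorem, the right side tends to $-1/16$ a.s. Lemma
\ref{lem:abstain} now gives assertion 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Statement 1 implies statement 2 by Theorem \ref{thm:rate}. It implies statement
3 by Proposition \ref{prop:tower}, applied to the indicator sequence of
$\{n_i\}$.

Suppose that statement 1 fails, and take $X$ from Theorem \ref{thm:sharp}. Then
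statement 2 fails. In particular the zero strategy is not pathwise optimal. So
there are a deterministic $\{0,1\}$-valued sequence $(u_k)$ and $c>0$ such that
$\liminf_N\frac1N\sum_{k\le N}u_kX_k<-c$ with positive probability. Adjoin to
$\{k:u_k=1\}$ all multiples of an integer larger than $2/c$. The resulting
sequence has positive lower density and violates statement 3 for $g=X_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

We use the following results of Halmos \cite{Hal}. In the weak topology the
transformations form a Polish group, the periodic transformations are dense, and
the weak mixing transformations form a dense $G_\delta$ set.

Let $\pi_m(\omega)=\lfloor2^m\omega\rfloor$. Let $O_m$ be the set of $T$ for
which there is a $q\ge m$ with
\[
\Pp[\pi_m\circ T^q\ne\pi_m]<m^{-1}2^{-q-M},\qquad M:=2^{mq}.
\]
This set is open and contains every periodic transformation. So the weak mixing
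transformations in $\bigcap_mO_m$ form a dense $G_\delta$ set. Fix such a $T$.
In the blind setting, $L^\star=\inf_u\E[\ell_0(u)]$. Write
$\phi=\essinf_u\ell_0(u)$, so that $\E[\phi]\le L^\star$.

If $\E[\phi]=L^\star$, then every blind strategy satisfies
$L_N(\uu)\ge A_N\phi\to L^\star$ a.s. Hence $\uu^\circ$ is pathwise optimal.

Conversely, let $\uu^\star$ be pathwise optimal. Fix $\eps>0$, and take $G$ and
$p_j$ as in \eqref{eq:pj}. Let $v:\Omega\to U$ be a dyadic step function. For
large $m$ it is a function of $\pi_m$. Take $q$ and $M$ as in the definition of
$O_m$. Outside an event of probability at most $1/m$, the sequence
$\pi_m\circ T^k$ is $q$-periodic for $1\le k\le2^{q+M}$.

There are $M$ possible periodic patterns. So there are $M$ blind strategies such
that, outside this event, one of them coincides with $(v\circ T^k)$ up to time
$2^{q+M}$. Choose $j\in(q,q+M]$ with $Mp_j\le\sum_{i>m}p_i$. Applying
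\eqref{eq:pj} to each of the $M$ strategies gives
\[
\Pp[L_{2^j}(\uu^\star)>A_{2^j}\ell_0(v)+\eps]\le\eps+\frac1m+\sum_{i>m}p_i .
\]

Both averages are dominated by members of the uniformly integrable family
$(A_N\Lambda)_N$, and $\E[L_{2^j}(\uu^\star)]\ge L^\star$. Taking expectations,
and letting $m\to\infty$ and then $\eps\downarrow0$, yields
$L^\star\le\E[\ell_0(v)]$.

Finally, $\phi$ is the infimum of countably many $\ell_0(u)$, and every finite
measurable partition can be approximated by dyadic ones. So the infimum of
$\E[\ell_0(v)]$ over dyadic step functions $v$ is $\E[\phi]$. Thus
$L^\star=\E[\phi]$. \qed

\end{document}
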